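\documentclass[11pt]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ind}{\mathcal{I}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Deterministic distance couplings on complete manifolds]{Brownian couplings of deterministic distance on complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

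\subjclass[2020]{Primary 60J65. Secondary 58J65, 53C22.}
\keywords{Couplings, Brownian motion, index form, cut locus}

\begin{abstract}
Pascu and Popescu characterized the deterministic functions which occur as the distance between co-adapted Brownian motions on a model space of constant curvature. We extend their theorem to every complete, stochastically complete Riemannian manifold, with no curvature assumption and past the cut locus. Let $\rho$ be a continuous function whose values are regular values of the distance. We show that $\rho$ is realized by a coupling, co-adapted or not, from every time $s$ and every pair of points at distance $\rho(s)$ if and only if $\rho$ is locally Lipschitz and
\[
\alpha(\rho(t))\le\rho'(t)\le\beta(\rho(t))
\]
almost everywhere, where $\alpha$ and $\beta$ are given explicitly by the index forms of minimizing geodesics. On two-point homogeneous spaces this determines all deterministic distance functions of co-adapted couplings, for arbitrary starting points. Examples show that the hypothesis on regular values cannot be removed in general, and that for a single starting time the theorem of Pascu and Popescu fails without co-adaptedness.
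\end{abstract}

\maketitle

\section{Introduction}

In the stochastic \emph{Lion and Man} game of Pascu and Popescu \cite{PP18,PP16}, both players move as Brownian motions on a Riemannian manifold, and a strategy is a coupling of the two motions. The Lion wants the distance to be small and the Man wants it to be large. The tightest control either of them can ask for is that the distance equal a function $\rho(t)$ chosen in advance. In this paper we determine when this is possible on a general manifold.

Couplings which favor the Lion have a long history. The \emph{mirror coupling} on manifolds is due to Kendall \cite{Kendall} and Cranston \cite{Cranston}. Von Renesse and Sturm \cite{vRS} showed that $\Ric\ge k$ is equivalent to the existence of couplings with $d(X(t),Y(t))\le e^{-kt/2}d(x,y)$, and Sturm \cite{Sturm} constructed such couplings on metric measure spaces. Veysseire \cite{Veysseire} computed the best instantaneous rate of contraction at a pair of points outside the cut locus. On the side of the Man are the \emph{shy couplings} of \cite{BBC}, under which the two particles stay apart.

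The problem of a prescribed distance was solved in \cite{PP18} for the $n$-dimensional model space of constant curvature $K$. There, a co-adapted coupling with distance $\rho$ exists if and only if
\begin{equation}\label{e:PP}
-(n-1)\sqrt K\tan\Big(\tfrac{\sqrt K\rho}{2}\Big)\le\rho'\le-(n-1)\sqrt K\tan\Big(\tfrac{\sqrt K\rho}{2}\Big)+\frac{2(n-1)\sqrt K}{\sin(\sqrt K\rho)}
\end{equation}
almost everywhere, where $\rho$ is understood to be absolutely continuous. Sufficient conditions at small distances were given in \cite{PP16} for manifolds with positive injectivity radius, Ricci curvature bounded below and sectional curvature bounded above. More recently, Cho, Jang and Kim \cite{CJK} stated a criterion for radially isoparametric manifolds in terms of the principal curvatures of geodesic spheres. On the unit sphere, for $\rho<\pi/2$, their criterion reads $0\le\rho'\le2(n-1)\cot\rho$, which disagrees with \eqref{e:PP}. The discrepancy comes from identifying the mixed Hessian of the distance with the shape operator. The correct expression is \eqref{e:apm} below.

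Throughout, $M$ is a smooth, connected, complete Riemannian manifold of dimension $n$ on which Brownian motion does not explode. We write $z=(x,y)$ for a point of $M\times M$, and we put $d(z)=d(x,y)$ and $\Gamma_r=\{z:d(z)=r\}$. Let $\rho$ be a continuous function on a time interval $I$, with $\Gamma_{\rho(t)}\neq\emptyset$ for all $t$. We call $\rho$ \emph{admissible} if for every $s\in I$ and every $z\in\Gamma_{\rho(s)}$ there is a coupling $(X,Y)$ of Brownian motions, started from $z$ at time $s$, such that almost surely $d(X(t),Y(t))=\rho(t)$ for all $t\ge s$ in $I$. The coupling need not be co-adapted. On a model space, admissibility is equivalent to the existence of one co-adapted coupling with distance $\rho$ (see Section~\ref{s:hom}), so this notion extends the one in \cite{PP18}.

We now describe the bounds on $\rho'$. Let $z\in\Gamma_r$ with $r>0$, and let $\gamma:[0,r]\to M$ be a minimizing geodesic from $x$ to $y$, with index form $\Ind_\gamma$. For $\xi\in T_xM$ and $\eta\in T_yM$ set
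\[
Q_\gamma(\xi,\eta)=\inf\big\{\Ind_\gamma(V,V):V\perp\dot\gamma,\ V(0)=\xi^\perp,\ V(r)=\eta^\perp\big\}\in[-\infty,\infty),
\]
where $\perp$ denotes the component normal to $\gamma$. A \emph{contraction} at $z$ is a linear map $J:T_xM\to T_yM$ of norm at most $1$. It determines a centered Gaussian vector $\zeta_J=(\xi,\eta)$ with $\xi$ and $\eta$ standard and $\E[\langle\xi,\cdot\rangle\eta]=J$. We say that $J$ is \emph{radial} if $J\dot\gamma(0)=\dot\gamma(r)$ for every minimizing geodesic $\gamma$ from $x$ to $y$. With the convention $\sup\emptyset=-\infty$, define
\begin{equation}\label{e:aplus}
b_\gamma(J)=\tfrac12\,\E\,Q_\gamma(\zeta_J),\qquad a_+(z)=\sup_{J\text{ radial}}\ \inf_\gamma\ b_\gamma(J).
\end{equation}
Outside the cut locus $\Cut\subset M\times M$ the geodesic is unique, and we shall see that the values of $b_\gamma$ on radial contractions fill the interval with endpoints
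\begin{equation}\label{e:apm}
a_\pm(z)=\tfrac12\big(\Delta_xd+\Delta_yd\big)(z)\pm\|A_z^{-1}\|_1.
\end{equation}
Here $A_z$ is the map $\dot V(0)\mapsto V(r)$ on normal Jacobi fields with $V(0)=0$, and $\|\cdot\|_1$ is the sum of the singular values. The number $-a_-(z)/d(z)$ is the coarse Ricci curvature computed in \cite{Veysseire}. Finally, let
\[
\alpha(r)=\sup_{z\in\Gamma_r\setminus\Cut}a_-(z),\qquad\beta(r)=\inf_{z\in\Gamma_r}a_+(z).
\]

A distance $r>0$ is a \emph{regular value} if there is no $z\in\Gamma_r$ at which $0$ lies in the convex hull of
\[
G(z)=\big\{(-\dot\gamma(0),\dot\gamma(r)):\gamma\text{ a minimizing geodesic from }x\text{ to }y\big\}.
\]
All positive distances below the injectivity radius are regular. Moreover, almost every distance is regular. Indeed, $d/\sqrt2$ is the distance to the diagonal of $M\times M$, and the critical values of the distance to a closed submanifold form a null set \cite{Rifford}. Our main result is the following.

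\begin{theorem}\label{t:main}
Let $\rho$ be a continuous function on an interval, all of whose values are regular values of the distance of $M$. The following are equivalent.
\begin{enumerate}
\item $\rho$ is admissible.
\item $\rho$ is admissible, and the couplings can be chosen co-adapted.
\item $\rho$ is locally Lipschitz and, for almost every $t$,
\begin{equation}\label{e:main}
\alpha(\rho(t))\le\rho'(t)\le\beta(\rho(t)).
\end{equation}
\end{enumerate}
\end{theorem}

On the model spaces \eqref{e:main} is \eqref{e:PP}. On all two-point homogeneous spaces we obtain a closed formula, with no restriction on the starting points or on the values of $\rho$ (Theorem~\ref{t:hom}). Another consequence is that the fixed-distance and exponentially contracting couplings of \cite{PP16} exist without an upper bound on the curvature, and at all distances up to half the injectivity radius (Corollary~\ref{c:Ric}). The cut locus does affect the answer, as flat tori already show (Corollary~\ref{c:torus}).

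Two natural strengthenings of Theorem~\ref{t:main} are false. First, the hypothesis on regular values cannot be dropped, even on an analytic surface (Remark~\ref{r:crit}). Without that hypothesis, (1) and (2) are still equivalent, but our criterion for them is a less explicit maximum principle (Theorem~\ref{t:mp}). Second, if co-adaptedness is not required, then one starting time does not suffice. In $\R^n$, $n\ge2$, we construct couplings whose distance is deterministic and eventually strictly decreasing (Theorem~\ref{t:flat}). A different gap between co-adapted and general couplings, on the Heisenberg group, was found in \cite{BJ}. We do not characterize the functions realizable from a single pair of points when the manifold is not two-point homogeneous or the coupling is not co-adapted.

The paper is organized as follows. Section~\ref{s:pre} collects facts on the distance function and on couplings at small times. Section~\ref{s:mp} reduces admissibility to a maximum principle, and Section~\ref{s:main} proves Theorem~\ref{t:main}. Two-point homogeneous spaces are treated in Section~\ref{s:hom}, and couplings which are not co-adapted in Section~\ref{s:flat}. Section~\ref{s:cor} contains corollaries and remarks.

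Unlike those in \cite{PP18,PP16}, the couplings in Theorem~\ref{t:main} are obtained by duality and not from a stochastic differential equation. This makes them less explicit, but it lets them meet the cut locus. The main difficulty is at pairs of conjugate points, where the index form need not capture the second order behavior of $d$. We handle these pairs with a lemma of Morse--Sard type (Lemma~\ref{l:sard}).

\section{Preliminaries}\label{s:pre}

Brownian motion has generator $\frac12\Delta$, transition probabilities $p_t(x,\cdot)$ and semigroup $P_t$. A \emph{coupling} is a pair $(X,Y)$ of processes on one probability space, each having the law of a Brownian motion. It is \emph{co-adapted} if, given the joint past up to any time $s$, each of $X(s+\cdot)$ and $Y(s+\cdot)$ is a Brownian motion started from its current position. Geodesics have unit speed, and we refer to \cite{Chavel} for standard facts of Riemannian geometry. Expressions involving $\sqrt K$ are interpreted by analytic continuation when $K\le0$.

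For a contraction $J$ at $z$ and a function $\psi$ which is smooth near $z$, we put
\[
L_J\psi(z)=\tfrac12\,\E\,\nabla^2\psi(\zeta_J,\zeta_J).
\]
If $\psi(x,y)=u_1(x)+u_2(y)$, then $L_J\psi=\frac12(\Delta u_1+\Delta u_2)$ for every $J$. For $g_\gamma=(-\dot\gamma(0),\dot\gamma(r))\in G(z)$ we have
\begin{equation}\label{e:radial}
\E\langle g_\gamma,\zeta_J\rangle^2=2-2\langle J\dot\gamma(0),\dot\gamma(r)\rangle.
\end{equation}
Thus $J$ is radial if and only if $\langle g,\zeta_J\rangle=0$ almost surely for each $g\in G(z)$.

To work on the cut locus we write the distance as a minimum:
\[
d(z)=\min_{m\in M}f(z,m),\qquad f(z,m)=\sqrt{2d(x,m)^2+2d(m,y)^2}.
\]
The minimizers are the midpoints of the minimizing geodesics. Let $x\ne y$ and let $m$ be the midpoint of $\gamma$. Then $f$ is smooth near $(z,m)$, and at that point $\nabla_mf=0$ and $\nabla_zf=g_\gamma$. The set $G(z)$ is compact and upper semicontinuous in $z$. By the usual formula for the derivative of a minimum, the one-sided derivative of $d$ at $z$ in the direction $\zeta$ is
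\begin{equation}\label{e:first}
d'(z;\zeta)=\min_{g\in G(z)}\langle g,\zeta\rangle.
\end{equation}
We denote the blocks of the Hessian of $f$ at $(z,m)$ by $f_{zz}$, $f_{mz}$ and $f_{mm}$.

\begin{lemma}\label{l:geo}
Let $d(z)=r>0$, and let $\gamma$ be a minimizing geodesic from $x$ to $y$ with midpoint $m$.
\begin{enumerate}
\item We have $Q_\gamma(\zeta)=\inf_{w\in T_mM}\nabla^2f\big((\zeta,w),(\zeta,w)\big)$. If this infimum is finite, it is attained at a vector $w$ with $f_{mz}\zeta+f_{mm}w=0$.
\item There are functions $\psi_k$, each smooth and satisfying $\psi_k\ge d$ near $z$, such that $\psi_k(z)=r$, $\nabla\psi_k(z)=g_\gamma$, and $L_J\psi_k(z)\to b_\gamma(J)$ for every contraction $J$.
\item If $z\notin\Cut$, then $b_\gamma(J)=L_Jd(z)$. As $J$ ranges over the radial contractions, this number ranges over the closed interval with endpoints \eqref{e:apm}.
\item If $z\in\Cut$ and $\gamma$ is the only minimizing geodesic, then $b_\gamma(J)=-\infty$ for some radial $J$.
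\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $d_1=d(x,m)$ and $d_2=d(m,y)$, regarded as functions of $(z,m)$. Since $f^2=(d_1+d_2)^2+(d_1-d_2)^2$, the second variation formula gives, for $\zeta=(\xi,\eta)$,
\[
\nabla^2f\big((\zeta,w),(\zeta,w)\big)=\Ind_\gamma(V,V)+\tfrac1r\big(2\langle w,\dot\gamma\rangle-\langle\xi,\dot\gamma\rangle-\langle\eta,\dot\gamma\rangle\big)^2.
\]
Here $V$ is the broken Jacobi field with values $\xi^\perp,w^\perp,\eta^\perp$ at $0,r/2,r$. The last term vanishes for a suitable tangential component of $w$. On each half of $\gamma$, Jacobi fields minimize the index form among fields with the same boundary values. This proves the formula. The second assertion holds because a quadratic polynomial which is bounded below attains its infimum at a critical point.

(2) Note that $f_{mm}\ge0$. Let $w_k(\zeta)=-(f_{mm}+k^{-1}\Id)^{-1}f_{mz}\zeta$ and
\[
\psi_k(\exp_z\zeta)=f\big(\exp_z\zeta,\exp_mw_k(\zeta)\big).
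\]
In an orthonormal eigenbasis of $f_{mm}$, with eigenvalues $c_i\ge0$,
\[
\nabla^2\psi_k(\zeta,\zeta)=f_{zz}(\zeta,\zeta)-\sum_i\frac{c_i+2/k}{(c_i+1/k)^2}\,(f_{mz}\zeta)_i^2.
\]
By (1), this decreases to $Q_\gamma(\zeta)$ as $k\to\infty$. The claim follows by monotone convergence, which also shows that $b_\gamma(J)$ is well defined in $[-\infty,\infty)$.

(3) Here $Q_\gamma(\zeta)=\Ind_\gamma(V,V)=\nabla^2d(\zeta,\zeta)$, where $V$ is the Jacobi field with boundary values $\xi^\perp,\eta^\perp$. Write $V=V_1+V_2$, where $V_1,V_2$ are Jacobi fields with $V_1(r)=0$ and $V_2(0)=0$. Then $\Ind_\gamma(V_1,V_2)=-\langle\xi^\perp,A_z^{-1}\eta^\perp\rangle$. A radial contraction has the block form $1\oplus J^\perp$, where $J^\perp$ is an arbitrary contraction between the normal spaces. Hence
\[
b_\gamma(J)=\tfrac12(\Delta_xd+\Delta_yd)(z)-\tr(A_z^{-1}J^\perp).
\]
By the singular value decomposition, the trace ranges over $[-\|A_z^{-1}\|_1,\|A_z^{-1}\|_1]$.

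(4) In this case there is a nonzero Jacobi field $V_0$ vanishing at both ends of $\gamma$. For any $V$ as in the definition of $Q_\gamma$ and any $\tau\in\R$,
\[
\Ind_\gamma(V+\tau V_0,V+\tau V_0)=\Ind_\gamma(V,V)+2\tau\big(\langle\dot V_0(r),\eta^\perp\rangle-\langle\dot V_0(0),\xi^\perp\rangle\big).
\]
For $J=1\oplus0$ the vectors $\xi^\perp$ and $\eta^\perp$ are independent, so the coefficient of $\tau$ is almost surely nonzero. Therefore $Q_\gamma(\zeta_J)=-\infty$ almost surely.
\end{proof}

The next lemma says that at small times every coupling looks like a Gaussian one. The same idea underlies the computation in \cite{Veysseire}.

\begin{lemma}\label{l:short}
For small $h>0$, let $\pi_h$ be any coupling of $p_h(x,\cdot)$ and $p_h(y,\cdot)$. Then $\pi_h(U)=1-O(h^2)$ for every neighborhood $U$ of $z$. Moreover, for every sequence $h\downarrow0$ there are a subsequence and a contraction $J$ such that, along the subsequence,
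\[
\frac1h\Big(\int\psi\,d\pi_h-\psi(z)\Big)\longrightarrow L_J\psi(z)
\]
for all bounded Borel functions $\psi$ which are smooth near $z$.
\end{lemma}

\begin{proof}
For $u\in C_c^\infty(M)$ we have $P_hu=u+\frac h2\Delta u+O(h^2)$. Applied to cutoff functions, this gives the first claim. Let $F_1,F_2$ be smooth, compactly supported maps from $M$ to $T_xM$ and $T_yM$ which agree with $\exp_x^{-1}$ near $x$ and with $\exp_y^{-1}$ near $y$, respectively. Let $(X,Y)$ have law $\pi_h$, and put $\xi_h=F_1(X)$ and $\eta_h=F_2(Y)$. The same expansion gives
\[
\E\xi_h=O(h^2),\qquad\E[\xi_h\otimes\xi_h]=h\,\Id+O(h^2),\qquad\E|\xi_h|^4=O(h^2),
\]
and likewise for $\eta_h$. By the Cauchy--Schwarz inequality, $h^{-1}\E[\langle\xi_h,\cdot\rangle\eta_h]$ converges along a subsequence to a contraction $J$. Now expand $\psi$ to second order in normal coordinates at $z$. The remainder has expectation $O(h^{3/2})$.
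\end{proof}

\section{Couplings of deterministic distance and a maximum principle}\label{s:mp}

The result of this section needs no assumption on critical values. Condition (3) below is a second order viability condition of the kind studied for controlled diffusions in \cite{BardiJensen}. The passage from couplings of heat kernels to couplings of paths follows the scheme of \cite{vRS,Sturm}.

\begin{theorem}\label{t:mp}
Let $\rho$ be continuous on an interval $I$, with $\Gamma_{\rho(t)}\ne\emptyset$ for all $t\in I$. The following are equivalent.
\begin{enumerate}
\item $\rho$ is admissible.
\item For all $s<T$ in $I$ and all $(x,y)\in\Gamma_{\rho(s)}$, the measures $p_{T-s}(x,\cdot)$ and $p_{T-s}(y,\cdot)$ have a coupling carried by $\Gamma_{\rho(T)}$.
\item Let $t_0\in I$, $t_0<\sup I$, let $z_0\in\Gamma_{\rho(t_0)}$, and let $\varphi$ be smooth near $(t_0,z_0)$. If the restriction of $\varphi$ to $\{(t,z):t\ge t_0,\ d(z)=\rho(t)\}$ has a local maximum at $(t_0,z_0)$, then $(\partial_t+L_J)\varphi(t_0,z_0)\le0$ for some contraction $J$.
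\item $\rho$ is admissible, and the couplings can be chosen co-adapted.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are clear.

(2)$\Rightarrow$(3). Let $\pi_h$ be given by (2) for the pair $z_0$ and the times $t_0,t_0+h$. For a small neighborhood $U$ of $z_0$ and small $h$,
\[
\int_U\big(\varphi(t_0,\cdot)+h\,\partial_t\varphi(t_0,\cdot)\big)\,d\pi_h\le\varphi(t_0,z_0)+O(h^2).
\]
Now apply Lemma~\ref{l:short}.

(3)$\Rightarrow$(2). We use Kantorovich duality \cite[Theorem 5.10]{Villani} for the bounded continuous cost $\min\{1,\mathrm{dist}(\cdot,\Gamma_{\rho(T)})\}$. The optimal cost is attained. It equals the supremum of $P_{T-s}u_1(x)+P_{T-s}u_2(y)$ over bounded continuous $u_1,u_2$ such that $u_1(x')+u_2(y')$ is everywhere at most the cost. For such a pair put
\[
u(t,x',y')=P_{T-t}u_1(x')+P_{T-t}u_2(y').
\]
Then $u(T,\cdot)\le0$ on $\Gamma_{\rho(T)}$, and it suffices to show that $u(s,x,y)\le0$.

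Suppose that $u(s,x,y)>0$. Let $\Omega$ be a relatively compact smooth domain containing $x$ and $y$, with $\Omega=M$ if $M$ is compact. Let $w(t,x')$ be the probability that Brownian motion from $x'$ leaves $\Omega$ within time $T+1-t$. This function is continuous on $[s,T]\times\overline\Omega$, equals $1$ on $\partial\Omega$, and solves $(\partial_t+\frac12\Delta)w=0$ in $\Omega$. Set
\[
\varphi(t,x',y')=u(t,x',y')-\|u\|_\infty\big(w(t,x')+w(t,y')\big)-\eps(T-t).
\]
Since Brownian motion does not explode, $\varphi(s,x,y)>0$ if $\Omega$ is large and $\eps>0$ is small. Hence $\varphi$ has a positive maximum on the compact set $\{(t,z)\in[s,T]\times\overline\Omega{}^2:d(z)=\rho(t)\}$. On this set $\varphi\le0$ when $t=T$ or $z\notin\Omega^2$, so (3) applies at the maximum point. But there $(\partial_t+L_J)\varphi=\eps$ for every $J$, a contradiction.

(2)$\Rightarrow$(4). For fixed times, the pairs consisting of a point $(x,y)$ and a coupling as in (2) form a closed set with nonempty compact sections. The coupling can therefore be chosen as a Borel function of $(x,y)$.

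Fix $s$ and $z\in\Gamma_{\rho(s)}$. Use these kernels to run a Markov chain from $z$ at the times $s+i2^{-j}\in I$. Fill in each coordinate with conditionally independent Brownian bridges, and continue with independent Brownian motions after the last grid time, if there is one. The result is a coupling whose distance equals $\rho$ at the grid times. For every grid time $t$ it satisfies
\begin{equation}\label{e:coad}
\E\big[\Phi\,\Psi(X(t+\cdot))\big]=\E\big[\Phi\,\E_{X(t)}\Psi\big],
\end{equation}
and likewise for $Y$. Here $\Phi$ is any bounded continuous function of the joint path up to time $t$, and $\Psi$ is any bounded continuous function on path space.

The marginals do not depend on $j$, so the laws of these couplings are tight. Under any weak limit, $d(X(t),Y(t))=\rho(t)$ at all grid times, and hence for all $t\ge s$ in $I$. Since $x\mapsto\E_x\Psi$ is continuous, \eqref{e:coad} passes to the limit at the grid times. It extends to all $t$ by approximation from the right. Thus the limit is co-adapted.
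\end{proof}

\section{Couplings of deterministic distance on complete manifolds}\label{s:main}

In this section we prove Theorem~\ref{t:main}. We shall maximize a smooth function over $\Gamma_r$, a set which near the cut locus is described by many, possibly degenerate, constraints. The second order Lagrange condition can fail in such problems. The next lemma restores it after almost every linear perturbation. Its role is similar to that of Jensen's lemma \cite{Jensen} for viscosity solutions, and the first step of its proof adapts A.~P.~Morse's decomposition of a critical set \cite{Morse}.

\begin{lemma}\label{l:sard}
Let $\Lag(z,w)$ be a $C^\infty$ function on an open subset of $\R^N\times\R^l$, $N\ge1$, $l\ge0$, and put $P=\partial_z\Lag$. Let $S$ be a Borel set on which $\partial_w\Lag=0$ and
\begin{equation}\label{e:mono}
\big(P(z,w)-P(z',w')\big)\cdot(z-z')\le0\qquad\text{for all }(z,w),(z',w')\in S.
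\end{equation}
Then there is a Lebesgue null set $\mathcal N\subset\R^N$ such that, at every point of $S$ with $P\notin\mathcal N$, the Hessian of $\Lag$ is negative semidefinite on the subspace
\[
\mathcal K=\{(\zeta,\omega):\Lag_{wz}\zeta+\Lag_{ww}\omega=0\}.
\]
\end{lemma}

\begin{proof}
Call a set \emph{negligible} if its image under $P$ is null. Images of Borel sets under $P$ are analytic, and hence Lebesgue measurable. Let $S_0\subset S$ be the Borel set of points at which the conclusion fails, and suppose that $S_0$ is not negligible.

\emph{Step 1.} Among the smooth embedded submanifolds whose intersection with $S_0$ is not negligible, choose one, $\Sigma$, of least dimension $\nu$. Let $F$ be a component of $\partial_w\Lag|_\Sigma$. In a chart of $\Sigma$, every zero of $F$ of finite order lies on one of the countably many hypersurfaces $\{\partial^aF=0,\ \nabla\partial^aF\ne0\}$, where $a$ is a multi-index. By the minimality of $\nu$, each of these meets $S_0$ in a negligible set. By Sard's theorem, the critical points of $P|_\Sigma$ are also negligible.

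After shrinking $\Sigma$, we may therefore assume that it has coordinates $(P,y)$ ranging over a bounded open box in $\R^N\times\R^{\nu-N}$, and that $\partial_w\Lag|_\Sigma$ vanishes to infinite order at each point of a non-negligible Borel set $S_1\subset\Sigma\cap S_0$. The exterior derivative of the identity $d\Lag=P\cdot dz+\partial_w\Lag\cdot dw$ gives
\[
\sum_idP_i\wedge dz_i=-\sum_jd(\partial_{w_j}\Lag)\wedge dw_j.
\]
Evaluating this on $(\partial_{P_i},\partial_{y_k})$, we see that the derivative $\partial_yz$ of the function $z=z(P,y)$ on $\Sigma$ vanishes to infinite order at each point of $S_1$.

\emph{Step 2.} Call a dyadic cube $C$ of side $\delta$ in these coordinates \emph{thin} if $P(C\cap S_1)$ has measure less than $\delta^{\nu+1}$. Only $O(\delta^{-\nu})$ cubes of side $\delta$ meet the box. By the Borel--Cantelli lemma, the points of $S_1$ which lie in arbitrarily small thin cubes form a negligible set. Fix $s\in S_1$ outside this set, and let $R=\partial_Pz(s)$. We claim that
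\begin{equation}\label{e:R}
e\cdot Re\le0\qquad\text{for all }e\in\R^N.
\end{equation}
Let $|e|=1$, and let $C\ni s$ be a dyadic cube of small side $\delta$. Since $C$ is not thin, Fubini's theorem gives points $(P',y')$ and $(P'+\tau e,y'')$ of $C\cap S_1$ with $\tau\ge\delta^{\nu+1}/2$. On $C$ we have $\partial_Pz=R+O(\delta)$ and $\partial_yz=O(\delta^{\nu+1})$. Hence
\[
z(P'+\tau e,y'')-z(P',y')=\tau Re+O(\tau\delta)+O(\delta^{\nu+2})=\tau\big(Re+O(\delta)\big).
\]
By \eqref{e:mono}, $e\cdot Re\le O(\delta)$, and \eqref{e:R} follows.

\emph{Step 3.} Let $H$ be the Hessian of $\Lag$ at $s$. For $k=(\zeta,\omega)$ and $k'=(\zeta',\omega')$ in $\mathcal K$ we have $H(k,k')=dP(k)\cdot\zeta'$. Given $k\in\mathcal K$, put $e=dP(k)$, and let $k'\in T_s\Sigma$ have components $(e,0)$ in the coordinates $(P,y)$. Then $dP(k')=e$ and $\zeta'=Re$. Also $k'\in\mathcal K$, because $\partial_w\Lag|_\Sigma$ has zero derivative at $s$. Therefore
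\[
H(k,k)=e\cdot\zeta=H(k',k)=H(k,k')=e\cdot Re\le0.
\]
This contradicts $s\in S_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Statements (1) and (2) are equivalent by Theorem~\ref{t:mp}.

\smallskip
\emph{Necessity of (3).} Assume that $\rho$ is admissible. For $z\in\Gamma_{\rho(t)}$, let $\pi_h$ be a coupling of $p_h(x,\cdot)$ and $p_h(y,\cdot)$ carried by $\Gamma_{\rho(t+h)}$. If $z\notin\Cut$, we apply Lemma~\ref{l:short} to the function equal to $d$ near $z$ and to $0$ elsewhere. It shows that every sequence $h\downarrow0$ has a subsequence along which
\begin{equation}\label{e:dini}
\frac{\rho(t+h)-\rho(t)}{h}\longrightarrow L_Jd(z)
\end{equation}
for some contraction $J$.

Let $I_0$ be a compact interval of times. Since $\max_{I_0}\rho$ is a regular value, \eqref{e:first} shows that some minimizing geodesic $\gamma$ is longer than $\max_{I_0}\rho$. The pairs $(\gamma(0),\gamma(r))$, $r\in\rho(I_0)$, form a compact set near which $d$ is smooth. By \eqref{e:dini}, the right Dini derivatives of $\rho$ are bounded on $I_0$. As $\rho$ is continuous, it is Lipschitz on $I_0$.

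Now let $\rho$ be differentiable at an interior time $t$, put $r=\rho(t)$, and take any $z\in\Gamma_r$. Let $J$ be given by Lemma~\ref{l:short}. Fix a minimizing geodesic $\gamma$, a function $\psi_k$ from Lemma~\ref{l:geo}(2), and $\Lambda>0$. The function $\chi(u)=u-\Lambda(u-r)^2$ is increasing near $r$, so $\chi(\psi_k)\ge\chi(d)$ on a small neighborhood $U$ of $z$. Hence
\[
\int_U\chi(\psi_k)\,d\pi_h\ge\chi(\rho(t+h))\,\pi_h(U)=r+h\rho'(t)+o(h).
\]
Lemma~\ref{l:short} then gives
\[
L_J\psi_k(z)-\Lambda\,\E\langle g_\gamma,\zeta_J\rangle^2\ge\rho'(t).
\]
The contraction $J$ does not depend on $\gamma$, $k$ or $\Lambda$. Letting $\Lambda\to\infty$, we see from \eqref{e:radial} that $J$ is radial. Letting $k\to\infty$, we get $b_\gamma(J)\ge\rho'(t)$ for every $\gamma$. Thus $\rho'(t)\le a_+(z)$. If $z\notin\Cut$, then also $\rho'(t)=L_Jd(z)\ge a_-(z)$, by \eqref{e:dini} and Lemma~\ref{l:geo}(3). This proves \eqref{e:main}.

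\smallskip
\emph{Sufficiency of (3).} We verify the maximum principle of Theorem~\ref{t:mp}. Suppose that $\varphi$ has a local maximum at $(t_0,z_0)$ in the sense of that theorem, and that $(\partial_t+L_J)\varphi(t_0,z_0)>0$ for every contraction $J$.

\emph{Step 1: a perturbed problem.} Use a product chart to identify a neighborhood of $z_0$ with an open subset of $\R^N$, $N=2n$, with $z_0=0$. We regard the elements of $G(z)$ as differentials. Since $\rho(t_0)$ is a regular value, there are a vector $v\in\R^N$ and a closed ball $B$ centered at $0$ such that
\begin{equation}\label{e:v}
g\cdot v\ge1\qquad\text{for all }z\in B,\ g\in G(z).
\end{equation}
By \eqref{e:first}, $d$ increases at rate at least $1$ in the direction $v$ within $B$.

Replace $\varphi$ by $\varphi-|z|^4$, and put $\varphi_p=\varphi+p\cdot z$ for $p\in\R^N$. After shrinking $B$, there are $c,\delta>0$ such that, for $t\in[t_0,t_0+\delta]$ and $|p|<\delta$,
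\begin{align}
\varphi(t,z)&\le\varphi(t_0,0)-|z|^4&&\text{for }z\in B\cap\Gamma_{\rho(t)},\label{e:strict}\\
(\partial_t+L_J)\varphi_p(t,z)&\ge c&&\text{for }z\in B\text{ and all contractions }J\text{ at }z.\label{e:c}
\end{align}
Define
\[
\mu(t,p)=\max\{\varphi_p(t,z):z\in B\cap\Gamma_{\rho(t)}\}.
\]
We now decrease $\delta$, keeping $B$ fixed. By \eqref{e:v}, the set $B\cap\Gamma_{\rho(t)}$ contains a point $\tau v$ with $|\tau|\le|\rho(t)-\rho(t_0)|$. By \eqref{e:strict}, all maximizers then lie in $\frac12B$. A maximizer at time $t$ can be moved along $v$, by at most $|\rho(t')-\rho(t)|\,|v|$, to a point of $B\cap\Gamma_{\rho(t')}$. Hence $\mu$ is Lipschitz in $(t,p)$.

We shall prove that
\begin{equation}\label{e:goal}
\partial_t\mu(t,p)\ge c\qquad\text{for almost every }(t,p).
\end{equation}
This gives $\mu(t_0+\delta,p)\ge\mu(t_0,p)+c\delta$ for almost every $p$, and by continuity for $p=0$. Since $\mu(t_0,0)=\varphi(t_0,0)$, that contradicts \eqref{e:strict}.

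\emph{Step 2: the exceptional perturbations.} Fix $t\in(t_0,t_0+\delta)$ at which $\rho'=\rho'(t)$ exists and satisfies \eqref{e:main}, and put $r=\rho(t)$. For $k\ge0$ and $w=(m_i,\theta_i)_{i\le k}\in(M\times\R)^k$, let
\[
\Lag_k(z,w)=\varphi(t,z)+\sum_{i=1}^k\theta_i\big(f(z,m_i)-r\big).
\]
Let $S_k$ be the set of $(z,w)$ with the following properties: $z\in\Gamma_r$ is interior to $B$, each $m_i$ is the midpoint of a minimizing geodesic for $z$, and $z$ maximizes $\varphi_p(t,\cdot)$ over $B\cap\Gamma_r$ for $p=-\partial_z\Lag_k(z,w)$.

The set $S_k$ is locally closed, $\Lag_k$ is smooth near it, and $\partial_w\Lag_k=0$ on it. If $z,z'$ are maximizers for $p,p'$, then $(p-p')\cdot(z-z')\ge0$, which is \eqref{e:mono}. We apply Lemma~\ref{l:sard} for each $k$, in countably many charts for $w$. This yields a null set $\mathcal N_t$ such that the conclusion of the lemma holds at every point of every $S_k$ with $-\partial_z\Lag_k\notin\mathcal N_t$.

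By Fubini's theorem, it suffices to prove the inequality in \eqref{e:goal} for those $p\notin\mathcal N_t$, $|p|<\delta$, at which $\partial_t\mu(t,p)$ exists. Fix such a $p$ and a maximizer $z$, and set
\[
\kappa=\partial_t\varphi_p(t,z)-\partial_t\mu(t,p),\qquad\sigma=\partial_z\varphi_p(t,z),\qquad\lambda=-\sigma\cdot v.
\]
In view of \eqref{e:c}, it is enough to show that
\begin{equation}\label{e:goal2}
\inf_JL_J\varphi_p(t,z)\le-\kappa.
\end{equation}

\emph{Step 3: the first order condition.} For $(h,\zeta)\in\R\times\R^N$ let
\[
\tau=\max_{g\in G(z)}\frac{\rho'h-g\cdot\zeta}{g\cdot v}.
\]
Then $\min_{g\in G(z)}g\cdot(\zeta+\tau v)=\rho'h$. By \eqref{e:first} and \eqref{e:v}, as $\eps\downarrow0$ there are points $z_\eps=z+\eps(\zeta+\tau v)+o(\eps)$ in $\Gamma_{\rho(t+\eps h)}$. We have $\varphi_p(t+\eps h,z_\eps)\le\mu(t+\eps h,p)$, with equality at $\eps=0$. Comparing first order terms gives
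\begin{equation}\label{e:foc}
\kappa h+\sigma\cdot\zeta\le\lambda\max_{g\in G(z)}\frac{\rho'h-g\cdot\zeta}{g\cdot v}\qquad\text{for all }(h,\zeta).
\end{equation}

\emph{Step 4: the case $\lambda\ge0$.} By \eqref{e:foc}, the vector $(\kappa,\sigma)$ lies in the convex hull of the compact set $\{\lambda(\rho',-g)/(g\cdot v):g\in G(z)\}$. Hence there are minimizing geodesics $\gamma_1,\dots,\gamma_k$ and numbers $\theta_i>0$, with $k=0$ if $\lambda=0$, such that
\[
\sigma=-\sum_i\theta_ig_{\gamma_i},\qquad\kappa=\rho'\sum_i\theta_i.
\]
Let $m_i$ be the midpoint of $\gamma_i$ and let $w=(m_i,\theta_i)_{i\le k}$. Then $\partial_z\Lag_k(z,w)=-p$, so $(z,w)\in S_k$.

Let $\eps>0$. Since $\rho'\le\beta(r)\le a_+(z)$, there is a radial $J$ with $b_{\gamma_i}(J)\ge\rho'-\eps$ for all $i$. Almost surely, $g_{\gamma_i}\cdot\zeta_J=0$ and $Q_{\gamma_i}(\zeta_J)>-\infty$ for all $i$. Let $w_i\in T_{m_i}M$ be a minimizer given by Lemma~\ref{l:geo}(1) for $\zeta_J$. Consider the vector with components $\zeta_J$, $w_i$ and $0$ in the variables $z$, $m_i$ and $\theta_i$. It belongs to $\mathcal K$, because
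\[
\theta_i(f_{mz}\zeta_J+f_{mm}w_i)=0,\qquad g_{\gamma_i}\cdot\zeta_J=0.
\]
The function $\Lag_k+p\cdot z$ has the same coordinate Hessian as $\Lag_k$. It has a critical point at $(z,w)$, so this is also its Riemannian Hessian there. Since $p\notin\mathcal N_t$, we conclude that almost surely
\[
\nabla^2\varphi_p(\zeta_J,\zeta_J)+\sum_i\theta_iQ_{\gamma_i}(\zeta_J)\le0.
\]
Taking expectations gives $L_J\varphi_p\le-\sum_i\theta_ib_{\gamma_i}(J)\le-\kappa+\eps\sum_i\theta_i$. This proves \eqref{e:goal2}.

\emph{Step 5: the case $\lambda<0$.} Now \eqref{e:foc} remains true if the maximum is replaced by any one of its terms. An inequality between linear forms which holds everywhere is an equality. Hence for each $g\in G(z)$,
\[
\sigma=\theta g,\qquad\kappa=-\theta\rho',\qquad\text{where }\theta=-\lambda/(g\cdot v)>0.
\]
All elements of $G(z)$ have the same Riemannian length, so there is only one minimizing geodesic $\gamma$.

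Let $\psi_k$ be as in Lemma~\ref{l:geo}(2). A point near $z$ on the smooth hypersurface $\{\psi_k=r\}$ satisfies $d\le r$. It can be moved in the direction $v$ until it reaches $\Gamma_r$, and this does not decrease $\varphi_p(t,\cdot)$ because $\sigma\cdot v>0$. Thus $z$ is a local maximum of $\varphi_p(t,\cdot)$ on $\{\psi_k=r\}$. It follows that $\nabla^2\varphi_p\le\theta\nabla^2\psi_k$ on the kernel of $g_\gamma$. Taking expectations and letting $k\to\infty$, we obtain
\[
L_J\varphi_p(t,z)\le\theta\,b_\gamma(J)\qquad\text{for every radial }J.
\]
The left side is finite, so $z\notin\Cut$ by Lemma~\ref{l:geo}(4). By Lemma~\ref{l:geo}(3), there is a radial $J$ with $b_\gamma(J)=a_-(z)\le\alpha(r)\le\rho'$. For this $J$ we get $L_J\varphi_p\le\theta\rho'=-\kappa$. This proves \eqref{e:goal2} and the theorem.
\end{proof}

\section{Couplings of deterministic distance on two-point homogeneous spaces}\label{s:hom}

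The manifold $M$ is \emph{two-point homogeneous} if its isometry group acts transitively on each $\Gamma_r$. These manifolds are the Euclidean spaces, the spheres, and the real, complex, quaternionic and octonionic projective and hyperbolic spaces \cite{Helgason}. On each of them the injectivity radius equals the diameter $D\in(0,\infty]$. The curvature operator $R(\cdot,\dot\gamma)\dot\gamma$ is parallel along every geodesic. On the normal space it has an eigenvalue $K$ with multiplicity $n-1-q$ and the eigenvalue $4K$ with multiplicity $q$. Here $q=0$ in constant curvature, and $q=1,3,7$ in the complex, quaternionic and octonionic cases.

\begin{theorem}\label{t:hom}
Let $x,y$ be arbitrary points of a two-point homogeneous space, and let $\rho:[0,\infty)\to[0,\infty)$ satisfy $\rho(0)=d(x,y)$. There is a co-adapted coupling from $(x,y)$ with distance $\rho$ if and only if $\rho$ is continuous, $\rho\le D$, and on the set $\{t:0<\rho(t)<D\}$ the function $\rho$ is locally Lipschitz and satisfies almost everywhere
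\begin{equation}\label{e:hom}
\begin{split}
-(n-1-q)\sqrt K\tan\Big(\tfrac{\sqrt K\rho}{2}\Big)&-2q\sqrt K\tan(\sqrt K\rho)\le\rho'\\
&\le(n-1-q)\sqrt K\cot\Big(\tfrac{\sqrt K\rho}{2}\Big)+2q\sqrt K\cot(\sqrt K\rho).
\end{split}
\end{equation}
\end{theorem}

For $q=0$ this inequality is \eqref{e:PP}, because $\cot(u/2)=-\tan(u/2)+2/\sin u$.

\begin{proof}
Every $r\in(0,D)$ is a regular value, and $\Gamma_r$ does not meet the cut locus. An eigenvalue $k$ of the curvature operator contributes $\sqrt k\cot(\sqrt kr)\pm\sqrt k/\sin(\sqrt kr)$ to \eqref{e:apm}. Hence \eqref{e:hom} is \eqref{e:main}.

Write $r\to_hr'$ if, for some $(x',y')\in\Gamma_r$, the measures $p_h(x',\cdot)$ and $p_h(y',\cdot)$ have a coupling carried by $\Gamma_{r'}$. By homogeneity, the same then holds for all pairs in $\Gamma_r$. Composing kernels shows that $r\to_hr'$ and $r'\to_{h'}r''$ imply $r\to_{h+h'}r''$. Taking the pairs on one fixed geodesic and using tightness, we see that the relation is closed in $(h,r,r')$.

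Suppose that a co-adapted coupling with distance $\rho$ exists. Then $\rho$ is continuous and $\rho\le D$. For $s<t$, the conditional law of $(X(t),Y(t))$ given the past at time $s$ shows that $\rho(s)\to_{t-s}\rho(t)$. By Theorem~\ref{t:mp}, $\rho$ is admissible. The remaining conditions follow from Theorem~\ref{t:main}, applied on each component of $\{0<\rho<D\}$.

For the converse, by Theorem~\ref{t:mp} it suffices to show that $\rho(s)\to_{t-s}\rho(t)$ for all $s<t$. If $0<\rho<D$ on $(s,t)$, this follows from Theorem~\ref{t:main} and closedness. Clearly $0\to_h0$. If $D<\infty$, then every constant in $(0,D)$ satisfies \eqref{e:hom}, so $D\to_hD$ by closedness.

In general, \eqref{e:hom} gives $\rho'\ge-C\rho$ when $\rho$ is small, so $\rho$ cannot return to $0$ once it is positive. Cut $[s,t]$ at the last zero of $\rho$ and at its first and last visits to $D$, when these exist. On each piece, either $0<\rho<D$ in the interior, or $\rho$ has the same value $0$ or $D$ at both ends. Composing the corresponding relations completes the proof.
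\end{proof}

\section{Couplings in $\R^n$ which are not co-adapted}\label{s:flat}

In $\R^n$, the distance of a co-adapted coupling can be deterministic only if $0\le\rho'\le2(n-1)/\rho$. We now show that this is false for general couplings from a given pair of points.

\begin{theorem}\label{t:flat}
Let $x\ne y$ be points of $\R^n$, $n\ge2$, let $\rho_0=|x-y|$, and let $k>0$. Let $\rho:[0,\infty)\to(0,\infty)$ be a $C^1$ function with $\rho(0)=\rho_0$ and
\begin{equation}\label{e:flat}
-k(\rho-\rho_0)<\rho'<\frac{2(n-1)}{\rho}-k(\rho+\rho_0).
\end{equation}
Then there is a coupling from $(x,y)$ with $|X(t)-Y(t)|=\rho(t)$ for all $t\ge0$. In particular, there is a coupling whose distance is deterministic and strictly decreasing for all large $t$.

If $n\ge4$, there is also a coupling from $(x,y)$ whose distance $\rho$ is deterministic and satisfies $\rho'>2(n-1)/\rho$ on an interval.
\end{theorem}

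\begin{proof}
We first split Brownian motion into two independent parts. Let $B$ be a real Brownian motion, and let $dO=dB-kO\,dt$ with $O(0)=B(0)=0$. For a finitely supported signed measure $\nu$ on $[0,T]$, put
\[
F(t)=\int_{(t,T]}e^{-k(s-t)}\,\nu(ds),\qquad R(t)=\int_t^TF(s)\,ds.
\]
Then $\int O\,d\nu=\int_0^TF\,dB$ and $\int B\,d\nu=\int_0^T(F+kR)\,dB$. Consequently
\[
\mathrm{Var}\int B\,d\nu-\mathrm{Var}\int O\,d\nu=kR(0)^2+k^2\int_0^TR^2\,dt\ge0.
\]
So the difference of the covariances of $B$ and $O$ is the covariance of a centered Gaussian process. Its increments have variance at most $|t-s|$, so it has a continuous version. Let $H$ be an $\R^n$-valued process whose coordinates are independent copies of it.

Put $z_0=x-y$. For a unit vector $U\in\R^n$, let $\Pi$ be the orthogonal projection onto $U^\perp$, and let
\[
u(t,U)=\frac{\rho\rho'+k\rho^2-k\rho\,U\cdot z_0}{2(n-1)}.
\]
By \eqref{e:flat}, $0<u<1$. Take $n$-dimensional Brownian motions $W,W'$ such that $W,W',H$ are independent. The equation
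\[
dU=\frac{2\sqrt u}{\rho}\,\Pi\,dW-\frac{2(n-1)u}{\rho^2}\,U\,dt+\frac k\rho\,\Pi z_0\,dt,\qquad U(0)=\frac{z_0}{\rho_0},
\]
is the It\^o form of an equation on the unit sphere whose coefficients are continuous in $t$ and smooth in $U$. It therefore has a solution for all times. By the choice of $u$, the process $Z=\rho U$ satisfies
\[
dZ=2\sqrt u\,\Pi\,dW-k(Z-z_0)\,dt.
\]
By L\'evy's criterion, both processes
\[
B^\pm=\int(\Id-u\Pi)^{1/2}\,dW'\pm\int\sqrt u\,\Pi\,dW
\]
are Brownian motions. Let $dO^\pm=dB^\pm-kO^\pm dt$ with $O^\pm(0)=0$. Then $O^+-O^-=Z-z_0$, because both sides solve the same linear equation. The processes
\[
X=x+H+O^+,\qquad Y=y+H+O^-
\]
are Brownian motions by the choice of $H$, and $|X-Y|=|Z|=\rho$.

If $k<(n-1)/\rho_0^2$ and $\eps>0$ is small, the function $\rho(t)=\rho_0+\eps te^{-kt}$ satisfies \eqref{e:flat}. It is strictly decreasing for $t>1/k$.

For the last assertion, apply Theorem~\ref{t:hom} in the hyperplane $z_0^\perp$. It gives Brownian motions $B_1,B_2$ in that hyperplane, both started at $0$, whose distance at time $s$ is $2\sqrt{(n-2)\min(s,1)}$. The time inversions $tB_i(1/t)$ are again Brownian motions. Add to both the same independent Brownian motion along $z_0$, and translate them to start at $x$ and $y$. The resulting coupling has deterministic distance, with $\rho(t)^2=\rho_0^2+4(n-2)t^2$ for $t\le1$. If $n\ge4$, then $\rho\rho'=4(n-2)t>2(n-1)$ for $t<1$ close to $1$.
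\end{proof}

\section{Corollaries and Remarks}\label{s:cor}

A lower bound on the Ricci curvature gives an explicit part of the range \eqref{e:main}.

\begin{corollary}\label{c:Ric}
Let $M$ be complete of dimension $n\ge2$, with $\Ric\ge(n-1)K$ and injectivity radius at least $L\in(0,\infty)$. Then for $0<r<L$,
\[
\alpha(r)\le-(n-1)\sqrt K\tan\Big(\tfrac{\sqrt Kr}{2}\Big),\qquad
\beta(r)\ge\frac{2(n-1)\sqrt K}{\sin(\sqrt Kr)}-(n-1)\sqrt K\cot\Big(\tfrac{\sqrt K(L-r)}{2}\Big).
\]
In particular, if $\Ric\ge k\ge0$, then from any $x,y$ with $0<d(x,y)\le L/2$ there is a co-adapted coupling with $d(X(t),Y(t))=e^{-kt/2}d(x,y)$ for all $t\ge0$.
\end{corollary}

Both bounds are equalities on the sphere, with $L=\pi/\sqrt K$. In \cite{PP16} the last assertion was proved for sufficiently close points, assuming in addition an upper bound on the sectional curvature.

\begin{proof}
The Ricci bound rules out explosion. Let $z\in\Gamma_r$, with minimizing geodesic $\gamma$. If $E$ is a parallel field whose value is a standard Gaussian normal vector, then on any geodesic segment and for any function $\phi$,
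\begin{equation}\label{e:test}
\E\,\Ind(\phi E,\phi E)\le(n-1)\int(\phi'^2-K\phi^2).
\end{equation}
Taking for $J$ the parallel transport along $\gamma$, and $\phi(s)=\cos(\sqrt K(s-r/2))/\cos(\sqrt Kr/2)$, gives the bound on $a_-(z)$.

Next, prolong $\gamma$ by $\ell=(L-r)/2$ at each end. The prolonged geodesic is minimizing, so its index form is nonnegative on fields vanishing at its endpoints. Extend a field with boundary values $\xi^\perp,\eta^\perp$ to the two new pieces by parallel fields multiplied by $\sin(\sqrt Ks)/\sin(\sqrt K\ell)$, where $s$ is the distance to the outer endpoint. By \eqref{e:test}, we get $b_\gamma(J)\ge-(n-1)\sqrt K\cot(\sqrt K\ell)$ for every $J$. The same lower bound therefore holds for $a_-(z)$. The inequality of the means and Bishop's comparison theorem give
\[
a_+(z)-a_-(z)=2\|A_z^{-1}\|_1\ge2(n-1)|\det A_z|^{-1/(n-1)}\ge\frac{2(n-1)\sqrt K}{\sin(\sqrt Kr)}.
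\]
This proves the bound on $\beta$.

If $\Ric\ge k\ge0$, the first bound gives $\alpha(r)\le-kr/2$. The second, with $K=0$, gives $\beta(r)\ge2(n-1)\big(\frac1r-\frac1{L-r}\big)\ge0$ for $r\le L/2$. Now apply Theorem~\ref{t:main}.
\end{proof}

The next example shows how the cut locus enters the upper bound.

\begin{corollary}\label{c:torus}
Let $M=\R^n/\mathbb Z^n$, and let $j\in\{0,\dots,n-1\}$. A continuous function with values in $(\sqrt j/2,\sqrt{j+1}/2)$ is admissible if and only if it is locally Lipschitz and satisfies almost everywhere
\[
0\le\rho'\le\frac{2(n-1-j)}{\rho}.
\]
\end{corollary}

\begin{proof}
Let $r$ lie in this interval and let $z\in\Gamma_r$. Represent $y-x$ by a vector in $[-\frac12,\frac12]^n$, and let $i$ be the number of its coordinates equal to $\pm\frac12$. Then $i\le j$, and both $i=0$ and $i=j$ occur on $\Gamma_r$. The minimizing geodesics are obtained by changing the signs of these $i$ coordinates. The remaining coordinates do not all vanish, so $r$ is a regular value and the directions of the geodesics span a space of dimension $i+1$.

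A radial $J$ is the identity on this space and an arbitrary contraction on its orthogonal complement. For such $J$ and every $\gamma$, we have $b_\gamma(J)=\E|\xi-\eta|^2/(2r)=(n-\tr J)/r$. Thus $a_+(z)=2(n-1-i)/r$, and $a_-(z)=0$ outside the cut locus.
\end{proof}

\begin{remark}
If a contraction preserves the lengths of two vectors, it also preserves their inner product. Suppose that two minimizing geodesics from $x$ to $y$ make different angles at $x$ and at $y$. Then there is no radial contraction, and $a_+(x,y)=-\infty$. The proof of necessity in Theorem~\ref{t:main} shows that no fixed-distance coupling, co-adapted or not, can start from such a pair.
\end{remark}

\begin{remark}\label{r:crit}
Theorem~\ref{t:main} is false without the hypothesis on regular values. Fix $0<\eps<1$, and give the two-dimensional sphere the analytic metric
\[
ds^2+F(s)^2d\theta^2,\qquad F(s)=\frac{\sin s}{\sqrt{1+\eps\sin^2s\cos s}},\qquad0\le s\le\pi.
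\]
Along a closed meridian, parametrized by $s\in\R/2\pi\mathbb Z$, the scalar Jacobi equation has the solution $F$. The function $h(s)=\cot s-\eps\sin s$ satisfies $h'=-F^{-2}$, so $\tilde F=Fh$ is a second solution. Both solutions are $2\pi$-periodic. Moreover $\tilde F$ is even, with $\tilde F(0)=1$, $\tilde F(\pi)=-1$ and $\tilde F'(0)=\tilde F'(\pi)=0$.

We claim that the poles are the only two points at distance $\pi$. Any two points are joined by a broken meridian through each pole, and the lengths of these two paths add up to $2\pi$. If the distance is $\pi$, both paths are minimizing. They are then the two halves of a closed meridian, with endpoints $s_0$ and $s_0+\pi$. A nonzero Jacobi field vanishing at $s_0$ changes sign there and has no zero inside either half. By periodicity it vanishes at $s_0+\pi$. If $s_0\notin\pi\mathbb Z$, this means that $h(s_0)=h(s_0+\pi)$, that is, $\sin s_0=0$. This contradiction proves the claim.

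At the poles, the map $J:\dot\gamma(0)\mapsto\dot\gamma(\pi)$ defined by the meridians is a linear isometry, and hence a radial contraction. It sends $E(0)$ to $-E(\pi)$, where $E$ is a parallel unit normal along a meridian $\gamma$. For $\zeta_J=(\xi,J\xi)$, the infimum defining $Q_\gamma(\zeta_J)$ is therefore attained at a multiple of the Jacobi field $\tilde FE$. Its index form is $\tilde F\tilde F'\big|_0^\pi=0$. Hence $\beta(\pi)\ge0$. Also $\alpha(\pi)=-\infty$, since $\Gamma_\pi\subset\Cut$. The constant function $\rho=\pi$ thus satisfies \eqref{e:main}. It is not admissible, because a Brownian motion cannot stay at a pole.
\end{remark}

We close by returning to the Lion and the Man. At regular distances, $\alpha$ and $\beta$ are the smallest and the largest rates of change of the distance that can be promised in advance, wherever the players stand. On a sphere, a Man who follows a deterministic distance and is not antipodal to the Lion can only approach the antipodal position. On a projective space which is not a sphere, the upper bound in \eqref{e:hom} tends to $(n-1-q)\sqrt K>0$ as $\rho\uparrow D=\pi/(2\sqrt K)$. There the Man can reach the largest possible distance at a finite deterministic time and keep it forever.

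\end{document}
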